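\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm,lmodern,microtype}
\usepackage[margin=1.3in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{axiom}{Axiom}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\dmu}{\,{\rm d}\mu}
\newcommand{\lo}{\underline{U}}
\newcommand{\hi}{\overline{U}}

\begin{document}

\title{\textbf{A Short Proof of the Twofold Multiprior Representation Theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Echenique, Miyashita, Nakamura, Pomatto and Vinson characterized the preferences that rank one act above another when the lowest expected utility of the first exceeds the highest expected utility of the second. This paper gives a short proof of their theorem, including uniqueness. One convex cone describes when an act beats a sure outcome, and its dual is the first set of priors. Reversing the preference gives the second set. Comparisons between general acts then reduce to the relative position of two intervals. A separate argument shows that one of the seven axioms is redundant.
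\end{abstract}

\section{Introduction}

Someone who cannot compare two uncertain options state by state may still know how well and how badly each could turn out. A careful person in this position switches options only when the worst assessment of the new one beats the best assessment of the old one. With a utility function $u$ and two sets of priors $C$ and $D$, she prefers an act $f$ to an act $g$ when
\[
\min_{\mu\in C}\int u(f)\dmu>\max_{\mu\in D}\int u(g)\dmu .
\]
\citet{emnpv}, henceforth EMNPV, call these \emph{twofold multiprior preferences}. The class contains both subjective expected utility and the obvious dominance of \citet{li}. The main theorem of EMNPV characterizes it by seven axioms.

Their proof of sufficiency passes through two lemmas and seven claims.\footnote{Numbered references to EMNPV follow the five-author version of arXiv:2012.14557.} It begins by defining a lower and an upper value for each act from the outcomes that are incomparable to it. Two connectedness arguments, together with an analysis of boundary cases, show that these values exist and represent the preference. The values are then turned into functionals on $\R^\Omega$, which are shown to be homogeneous, translation equivariant, super- or subadditive, and continuous. Finally, the contour sets of the functionals are moved to the origin, and the priors are found by separation.

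The proof given here finds the priors first. They are already determined by comparisons between acts and sure outcomes, and mixing with a constant reduces every such comparison to one against a fixed outcome. This yields a convex cone directly from the axioms, so no functional has to be built or extended. Once the priors are known, the lower and upper values are explicit formulas. Showing that they represent the preference then takes only the observation that two intervals either meet or lie one above the other.

The result is a proof with one lemma, applied once to the preference and once to its reverse. It covers the theorem as stated by EMNPV, with an arbitrary convex set of outcomes. The only results it quotes are the expected utility theorem, applied to sure outcomes, and the separation of convex sets in finite dimensions.

\subsection{Related Literature}

The closest work is EMNPV. The model, the axioms and Theorem~\ref{thm} are theirs, and theirs is the only earlier proof of this statement that I know. They too obtain the priors by separating from a cone (their Claim~7). I keep that step, along with their arguments for necessity, for uniqueness and for $C\cap D\neq\emptyset$. What changes is the route from the axioms to the cone and from the cone to the representation, which takes up the rest of their proof.

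The tools on the new route are classical. Describing an incomplete preference by a cone of differences, and using independence to mix and cancel, goes back to \citet{aumann}; see also \citet{bewley} and \citet{dmo}. Here the device is used only when one side of the comparison is constant, since the axioms do not support it in general. The cone that results is essentially a set of strictly desirable gambles in the sense of \citet{walley}, whose duality with sets of priors is well known; \citet{zm} relate that theory to incomplete preferences. The duality is proved in full below. The maxmin functional is that of \citet{gs}, whose representation theorem is not used, and ranking by intervals is due to \citet{fishburn-int}.

Several papers study neighboring models. \citet{mn}, a precursor of EMNPV, treat a version of the criterion with weak inequalities. \citet{bdn} use the same two evaluations but compare worst case with worst case and best case with best case. \citet{cm}, whose work I know only through its description in EMNPV, axiomatize more general twofold representations.

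\section{Model and Representation}

The setting is that of \citet{aa}. The state space $\Omega$ is finite, $\Delta(\Omega)$ is its probability simplex, and the outcome set $X$ is a convex subset of a real vector space. Acts are the elements of $\calF=X^\Omega$. They are mixed state by state, and outcomes are regarded as constant acts.

The primitive is a binary relation $\succ$ on $\calF$. Write $f\bowtie g$ if neither $f\succ g$ nor $g\succ f$. Between outcomes, $\bowtie$ is also written $\sim$. For $u\colon X\to\R$, the symbol $u(f)$ denotes the vector $u\circ f\in\R^\Omega$, and real numbers are identified with constant vectors.

\begin{definition}
A \emph{twofold multiprior representation} of $\succ$ is a triple $(u,C,D)$, where $u\colon X\to\R$ is affine and non-constant and $C,D\subseteq\Delta(\Omega)$ are closed convex sets with $C\cap D\ne\emptyset$, such that the functions
\begin{equation}\label{eq:values}
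\lo(f)=\min_{\mu\in C}\int u(f)\dmu
\quad\text{and}\quad
\hi(f)=\max_{\mu\in D}\int u(f)\dmu
\end{equation}
satisfy, for all acts $f$ and $g$,
\begin{equation}\label{eq:rep}
f\succ g\iff \lo(f)>\hi(g).
\end{equation}
\end{definition}

\section{Representation Theorem}

The axioms below are those of EMNPV, in their order. Each is required for all acts $f,g,h$ and all outcomes $x,y$. The first three concern ordering, continuity, and mixing with constants.

\begin{axiom}\label{ax:order}
On $\calF$, the relation $\succ$ is asymmetric and transitive. On $X$, it is also non-empty and negatively transitive.
\end{axiom}

\begin{axiom}\label{ax:cont}
Both $\{\alpha:\alpha f+(1-\alpha)g\succ h\}$ and $\{\alpha:h\succ\alpha f+(1-\alpha)g\}$ are open subsets of $[0,1]$, in its relative topology.
\end{axiom}

\begin{axiom}\label{ax:ind}
If $\alpha\in(0,1]$, then $f\succ g\iff\alpha f+(1-\alpha)x\succ\alpha g+(1-\alpha)x$.\footnote{EMNPV print $\alpha\in[0,1]$. The value $0$ must be excluded, since there the right side reads $x\succ x$.}
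\end{axiom}

The next two give sure outcomes a special role: their contour sets are convex, and incomparability passes through them.

\begin{axiom}\label{ax:conv}
The acts preferred to $x$ form a convex set, and so do the acts to which $x$ is preferred.
\end{axiom}

\begin{axiom}\label{ax:incomp}
$f\bowtie x$ and $g\bowtie x$ together imply $f\bowtie g$.
\end{axiom}

The last two take the place of statewise monotonicity.

\begin{axiom}\label{ax:equiv}
If $f(\omega)\sim g(\omega)$ in every state, then $f\succ x\Rightarrow g\succ x$ and $x\succ f\Rightarrow x\succ g$.
\end{axiom}

\begin{axiom}\label{ax:mono}
If $x\succ f(\omega)\succ y$ in every state, then $x\succ f\succ y$.
\end{axiom}

\begin{theorem}[EMNPV]\label{thm}
Axioms \ref{ax:order}--\ref{ax:mono} hold if and only if $\succ$ has a twofold multiprior representation $(u,C,D)$. The preference determines $C$ and $D$ uniquely, and determines $u$ up to a positive affine transformation.
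\end{theorem}

The full proof is in Appendix~\ref{app:main}; its plan is as follows. Take an affine utility $u$ on outcomes and an outcome $x_0$ whose utility is $0$ and interior to $u(X)$. Let $K$ be the cone generated by the utility vectors of the acts preferred to $x_0$. Axioms \ref{ax:ind} and \ref{ax:equiv} show that $f\succ x$ exactly when $u(f)-u(x)\in K$. Since $K$ is convex, separation turns this condition into $\lo(f)>u(x)$ for a set of priors $C$.

Each axiom is unchanged when $\succ$ is reversed. The same argument therefore gives a set $D$ for which $x\succ f$ exactly when $u(x)>\hi(f)$. So the outcomes incomparable to $f$ are those with utility in the interval $[\lo(f),\hi(f)]$. Only now does Axiom~\ref{ax:incomp} enter: it says that acts whose intervals meet are incomparable. Acts whose intervals do not meet are ranked through an outcome in the gap.

The list of axioms can also be shortened. The following observation is not needed for Theorem~\ref{thm}, and is proved in Appendix~\ref{app:other}.

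\begin{proposition}\label{prop}
Axioms \ref{ax:order}--\ref{ax:conv} and \ref{ax:mono} imply Axiom~\ref{ax:equiv}. Hence Theorem~\ref{thm} remains true with Axiom~\ref{ax:equiv} deleted.
\end{proposition}

\appendix
\section{Appendix: Omitted Proofs}

Two textbook results are used.

\medskip
\noindent\emph{Expected utility} (\citealp{hm}; \citealp[Theorem 8.4]{fishburn-book}). Let $\succ$ be asymmetric and negatively transitive on a convex set $X$. Suppose that $x\succ y$ implies $\alpha x+(1-\alpha)z\succ\alpha y+(1-\alpha)z$ for all $z\in X$ and $\alpha\in(0,1)$, and that $x\succ y\succ z$ implies $\alpha x+(1-\alpha)z\succ y\succ\beta x+(1-\beta)z$ for some $\alpha,\beta\in(0,1)$. Then there is an affine $u$ with $x\succ y\iff u(x)>u(y)$, and it is unique up to a positive affine transformation.

\medskip
\noindent\emph{Separation} \citep[Section 11]{rock}. If $K\subseteq\R^\Omega$ is non-empty and convex and $\xi\notin K$, then some $\mu\neq0$ satisfies $\mu\cdot\xi\le\mu\cdot\zeta$ for all $\zeta\in K$. If $A,B\subseteq\R^\Omega$ are non-empty, compact, convex and disjoint, then $\min_{\mu\in A}\mu\cdot\xi>c>\max_{\mu\in B}\mu\cdot\xi$ for some $\xi\in\R^\Omega$ and $c\in\R$.

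\subsection{Proof of Theorem \ref{thm}}\label{app:main}

\subsubsection{Sufficiency}

By Axioms \ref{ax:order}--\ref{ax:ind} and the expected utility theorem, a non-constant affine $u$ represents $\succ$ on $X$. Its range is an interval, so we may normalize it to have $[-1,1]\subseteq u(X)$. The normalization gives two facts.
\begin{itemize}
\item[(a)] Every $\xi\in\R^\Omega$ equals $t\,u(g)$ for some $t>0$ and some act $g$ with utilities in $(-1,1)$. Indeed, any $t>\max_\omega|\xi(\omega)|$ will do.
\item[(b)] If $A,B\subseteq\Delta(\Omega)$ are non-empty, closed, convex and disjoint, then some act $g$ satisfies $\min_{\mu\in A}\int u(g)\dmu>0>\max_{\mu\in B}\int u(g)\dmu$. To see this, separate $A$ from $B$ and apply (a) to $\xi-c$.
\end{itemize}

\begin{lemma}\label{lem}
Let $\succ$ satisfy Axioms \ref{ax:order}--\ref{ax:conv}, \ref{ax:equiv} and \ref{ax:mono}, and let $u$ be an affine representation of $\succ$ on $X$ with $[-1,1]\subseteq u(X)$. There is a non-empty closed convex set $C\subseteq\Delta(\Omega)$ such that, for all $f\in\calF$ and $x\in X$,
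\[
f\succ x\iff\min_{\mu\in C}\int u(f)\dmu>u(x).
\]
\end{lemma}

\begin{proof}
Choose outcomes $x_0,x_1$ with utilities $0$ and $1$, and put
\[
K=\{t\,u(g): t>0,\ g\succ x_0\}.
\]
Suppose that $u(f)-u(x)=t\,u(g)$ with $t>0$, and let $\alpha=1/(1+t)$. The acts $\alpha f+(1-\alpha)x_0$ and $\alpha x+(1-\alpha)g$ then have equal utility in every state. Comparing each with the outcome $w=\alpha x+(1-\alpha)x_0$, and using Axioms \ref{ax:ind}, \ref{ax:equiv} and \ref{ax:ind} in turn, we get
\[
f\succ x\iff\alpha f+(1-\alpha)x_0\succ w\iff\alpha x+(1-\alpha)g\succ w\iff g\succ x_0 .
\]
By (a), such a pair $(t,g)$ exists for every $f$ and $x$. Hence
\begin{equation}\label{eq:cone}
f\succ x\iff u(f)-u(x)\in K .
\end{equation}

The cone $K$ is convex, because it is generated by $\{u(g):g\succ x_0\}$, which is convex by Axiom~\ref{ax:conv}. It omits $0$, by \eqref{eq:cone} and $x_0\not\succ x_0$. It contains every strictly positive vector: for such a vector the act in (a) has $x_1\succ g(\omega)\succ x_0$ in every state, so $g\succ x_0$ by Axiom~\ref{ax:mono}. Define the closed convex set
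\[
C=\{\mu\in\Delta(\Omega):\mu\cdot\zeta\ge0\text{ for all }\zeta\in K\}.
\]

If $\xi\notin K$, take $\mu\ne0$ with $\mu\cdot\xi\le\mu\cdot\zeta$ for all $\zeta\in K$. Scaling $\zeta$ down and up gives $\mu\cdot\xi\le0\le\mu\cdot\zeta$. As $K$ contains the strictly positive vectors, $\mu\ge0$, and we may rescale $\mu$ to lie in $C$. Thus $\mu\cdot\xi\le0$ for some $\mu\in C$. The case $\xi=0$ shows that $C$ is non-empty.

If $\xi\in K$, write $\xi=t\,u(g)$ with $t>0$ and $g\succ x_0$. Axiom~\ref{ax:cont} gives $g\succ\varepsilon x_1+(1-\varepsilon)x_0$ for some $\varepsilon>0$, so $u(g)-\varepsilon\in K$ by \eqref{eq:cone}. Thus $\mu\cdot\xi\ge t\varepsilon>0$ for all $\mu\in C$.

We have shown that $\xi\in K$ if and only if $\min_{\mu\in C}\mu\cdot\xi>0$. With \eqref{eq:cone}, this is the assertion.
\end{proof}

The reverse of $\succ$ satisfies the same axioms and is represented on $X$ by $-u$, whose range also contains $[-1,1]$. Applying Lemma~\ref{lem} to $\succ$ and to its reverse gives sets $C$ and $D$ for which, in the notation \eqref{eq:values},
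\begin{equation}\label{eq:const}
f\succ x\iff\lo(f)>u(x),\qquad\qquad x\succ f\iff u(x)>\hi(f).
\end{equation}
If $C$ and $D$ were disjoint, then (b) and \eqref{eq:const} would give an act $g$ with $g\succ x_0\succ g$, contrary to asymmetry. So $C\cap D\ne\emptyset$, and each interval $I(f)=[\lo(f),\hi(f)]$ is non-empty. It lies in $u(X)$, because its endpoints are averages of utilities. For any acts $f$ and $g$ there are three possibilities.
\begin{itemize}
\item $I(f)$ and $I(g)$ share a point $u(x)$. Then $f\bowtie x$ and $g\bowtie x$ by \eqref{eq:const}, so $f\bowtie g$ by Axiom~\ref{ax:incomp}.
\item $\lo(f)>\hi(g)$. Choose $x$ with $u(x)$ strictly between these numbers. Then $f\succ x\succ g$ by \eqref{eq:const}, so $f\succ g$.
\item $\lo(g)>\hi(f)$. In the same way $g\succ f$, and so $f\not\succ g$.
\end{itemize}
Thus $f\succ g$ holds in the second case and in no other, which is \eqref{eq:rep}.
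\hfill\textit{Q.E.D.}

\subsubsection{Necessity}

Let $(u,C,D)$ be a representation. Since $C\cap D\neq\emptyset$,
\begin{equation}\label{eq:bounds}
\min_\omega u(f(\omega))\le\lo(f)\le\hi(f)\le\max_\omega u(f(\omega)).
\end{equation}
The middle inequality makes $\succ$ asymmetric and transitive. The outer ones show that $u$ represents $\succ$ on $X$, which completes Axiom~\ref{ax:order}, and they also give Axiom~\ref{ax:mono}.

Both $\lo$ and $\hi$ depend only on $u(f)$, and do so continuously; this gives Axioms \ref{ax:equiv} and \ref{ax:cont}. We have $\lo(\alpha f+(1-\alpha)x)=\alpha\lo(f)+(1-\alpha)u(x)$, and likewise for $\hi$, which gives Axiom~\ref{ax:ind}. Axiom~\ref{ax:conv} holds because $\lo$ is concave and $\hi$ is convex. Finally, if $f\bowtie x$ and $g\bowtie x$, then $\lo(f)\le u(x)\le\hi(g)$ and $\lo(g)\le u(x)\le\hi(f)$, so $f\bowtie g$. This is Axiom~\ref{ax:incomp}.
\hfill\textit{Q.E.D.}

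\subsubsection{Uniqueness}

Let $(u,C,D)$ and $(u',C',D')$ both represent $\succ$. On $X$ the relation is represented by $u$ and by $u'$, so each is a positive affine transformation of the other. Such transformations do not affect \eqref{eq:rep}, so we may assume that $u=u'$, that $[-1,1]\subseteq u(X)$, and that $u(x_0)=0$.

If $\mu\in C'\setminus C$, apply (b) with $A=C$ and $B=\{\mu\}$. The resulting act has $g\succ x_0$ by the first representation and $g\not\succ x_0$ by the second, a contradiction. If $\mu\in D'\setminus D$, taking $A=\{\mu\}$ and $B=D$ gives the same contradiction for $x_0\succ g$. So $C'\subseteq C$ and $D'\subseteq D$, and the opposite inclusions follow by symmetry.
\hfill\textit{Q.E.D.}

\subsection{Proof of Proposition \ref{prop}}\label{app:other}

Choose $u$, $x_0$ and $x_1$ as above, which requires only Axioms \ref{ax:order}--\ref{ax:ind}. Since the hypotheses are unchanged by reversing $\succ$, it suffices to show that $u(f)=u(g)$ and $f\succ x$ imply $g\succ x$. By Axiom~\ref{ax:ind} we may mix $f$, $g$ and $x$ with $x_0$, using a common weight, and so assume that their utilities lie in $(-1,1)$. Let $n=|\Omega|$ and $\alpha=1/(n+1)$, and define an outcome $z$ and an act $h$ by
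\[
z=\frac1n\sum_{\omega\in\Omega}f(\omega),\qquad
h(\omega)=\frac1n\Bigl(g(\omega)+\sum_{\omega'\ne\omega}f(\omega')\Bigr).
\]
Then $\alpha f+(1-\alpha)h=\alpha g+(1-\alpha)z$, and $u(h(\omega))=u(z)\in(-1,1)$ in every state.

By Axiom~\ref{ax:cont}, $f\succ x'$ for some mixture $x'$ of $x$ and $x_1$ with $u(x')>u(x)$. Choose an outcome $y$ with $u(y)<u(z)$, close enough in utility to $z$ that
\[
w=\alpha x'+(1-\alpha)y\succ\alpha x+(1-\alpha)z .
\]
Since $x_1\succ h(\omega)\succ y$ in every state, Axiom~\ref{ax:mono} gives $h\succ y$. By Axiom~\ref{ax:ind}, both $\alpha f+(1-\alpha)y$ and $\alpha x'+(1-\alpha)h$ are preferred to $w$. By Axiom~\ref{ax:conv}, so is their midpoint, which equals $\frac12(\alpha f+(1-\alpha)h)+\frac12w$. Cancelling $\frac12w$ by Axiom~\ref{ax:ind}, we obtain
\[
\alpha g+(1-\alpha)z=\alpha f+(1-\alpha)h\succ w\succ\alpha x+(1-\alpha)z .
\]
Transitivity and Axiom~\ref{ax:ind} now give $g\succ x$.
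\hfill\textit{Q.E.D.}

\end{document}
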